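# How many macroscopic objects can be counted in the GRW theory?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghirardi and Bassi answered Lewis's counting anomaly by arguing that the GRW dynamics quickly leaves a definite number of marbles in a box. We determine to what extent this is true, keeping the Hamiltonian and allowing arbitrary entangled initial states. For $n$ marbles subject to bounded analytic forces we prove that, after a time of order $\ln n$, the enumeration principle holds with high probability once the boxes are enlarged by a margin of order $\ln^2 n$. The bound is explicit and holds at all times of a cosmologically long interval. Both orders are optimal. For free marbles we find the exact asymptotic value of the margin, which is the same for every initial state. At fixed parameters it is an explicit multiple of $\ln^2 n/\sqrt{\ln\ln n}$, whereas the usual picture of a stationary Gaussian packet gives $\sqrt{\ln n}$.

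## 1. Introduction

In 1997 Lewis [1] argued that the tails of the wavefunction in the GRW theory [2] conflict with the ordinary way of counting macroscopic objects. In a paper [3] which we will call GB, Ghirardi and Bassi replied that the state he uses is destroyed by the reduction process almost at once. The ensuing debate [4–7] has dealt mainly with the interpretation of the wavefunction. Its dynamical premises have remained estimates for unentangled, noninteracting marbles undergoing a typical sequence of collapses.

Here we treat the dynamical question rigorously. Section 2 recalls the argument and attaches to each state a length which measures how badly counting fails in it. In Sections 3 and 4 we bound this length for interacting marbles in any initial state, and show that the bound has the right order. In Section 5 we compute it asymptotically for free marbles.

The closest rigorous results we know concern a single particle with a quadratic Hamiltonian, whose position is monitored continuously [8] or at equally spaced times [9]. Gaussian GRW trajectories have been studied numerically in [10]. Counting requires the control of events of probability $1/n$, and for these the randomness of the collapse times turns out to be decisive.

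## 2. The counting argument and the replies to it.

Let $\mathbf X_1,\dots,\mathbf X_n$ be the centres of mass of the marbles and $\mu_\psi$ their joint distribution in the state $\psi$. We call its values *weights*. Distances are taken in the maximum norm, so that balls are cubes.

Fix $p\in(0,1/2)$. According to the *fuzzy link* [4, 11], marble $i$ is in the region $B_i$ if $\mu_\psi(\mathbf X_i\in B_i)\ge1-p$. All the marbles are in their regions if $\mu_\psi(B_1\times\dots\times B_n)\ge 1-p$. Lewis's argument runs as follows.

1. In the product of $n$ copies of $a|\text{in}\rangle+b|\text{out}\rangle$, with $0<|b|^2\le p$, each marble is in the box.
2. The weight of all being in the box is $|a|^{2n}$, which tends to zero.
3. Hence the *enumeration principle*, the passage from "each" to "all", fails.

GB object that this state is unstable. Using the estimate $|b|^2\simeq10^{-10^{15}}$, they add that even $10^{53}$ marbles would almost certainly be reduced to the term in which all are inside. Clifton and Monton [4] answer that a reduction only produces another state with tails, and they assume that $|b|^2$ cannot be driven below some floor. Bassi and Ghirardi [5] describe the long-time state of a marble as a Gaussian of fixed width, about $10^{-11}$ cm.

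If the boundaries of the regions cut through the wave packets, the principle can fail already for two marbles. The meaningful question is how much room must be allowed. Let $B^R$ be the set of points at distance at most $R$ from $B$.

**Definition.** The *margin* $\mathcal R(\psi)$ is the infimum of the $R\ge0$ with the following property: for all Borel sets $B_1,\dots,B_n$, if each marble $i$ is in $B_i$, then all the marbles are in the regions $B_i^R$.

Suppose that $Q_1,\dots,Q_n$ are cubes of half-side $\rho$. Then

$$\mu_\psi(Q_1\times\dots\times Q_n)\ge1-p\quad\Longrightarrow\quad\mathcal R(\psi)\le2\rho. \tag{1}$$

Indeed $B_i$ and $Q_i$ both have weight greater than $1/2$, so they intersect, and $Q_i\subset B_i^{2\rho}$.

## 3. Following the full GRW dynamics of interacting marbles.

Each marble has mass $M$. Let $y$ stand for all variables other than the centres of mass, including the internal ones. The Hamiltonian is

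$$H=\sum_i\frac{\mathbf P_i^2}{2M}+H'+V(\mathbf X_1,\dots,\mathbf X_n,y,t).$$

Here $H'$ is any self-adjoint operator acting on $y$, and $V$ is real, measurable and bounded. The size of $V$ will not enter the estimates. We assume that the forces are bounded and analytic:

**(F)** In each Cartesian coordinate $X$ of each centre of mass, the other variables being fixed, $V$ extends holomorphically to $|\mathrm{Im}\,X|<\ell$, and $|\partial V/\partial X|\le F$ there.

The marbles are hit at the times of independent Poisson processes of rate $\lambda$. A hit on marble $i$ with centre $\mathbf z$ multiplies the state by $g(\mathbf z-\mathbf X_i-\boldsymbol\xi)$. The function $g>0$ is such that $g^2$ is the centred normal density with variance $\sigma^2=1/(2\alpha)$ in each direction, $\alpha$ being the GRW localization parameter. The squared norm of the resulting vector is the probability density of $\mathbf z$, and the vector is then normalized.

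The vector $\boldsymbol\xi(y)$ is the position of the struck nucleon relative to the centre of mass, and we assume $|\boldsymbol\xi|\le r$. For the rigid marbles of [5], $\boldsymbol\xi$ is a constant which can be absorbed in $\mathbf z$, so that $r=0$. Hits on other bodies involve $y$ alone.

**Theorem 1.** *Assume* (F). *Let $0<\delta\le p$ and $\lambda T\ge1$, and put*

$$L=\ln\frac{15\,n\lambda T}{\delta},\qquad \rho=5r+8\sigma\sqrt L+\left(\frac{4F}{M\lambda^2}+\frac{4\hbar}{M\lambda\ell}+\frac{6\hbar}{M\lambda\sigma}\right)L^2. \tag{2}$$

*For every initial state the following holds with probability at least $1-\delta$. At every time $t\in[3L/\lambda,T]$ there are cubes $Q_i(t)$ of half-side $\rho$ with*

$$\mu_{\psi_t}\big(Q_1(t)\times\dots\times Q_n(t)\big)\ge1-\delta .$$

*In particular $\mathcal R(\psi_t)\le2\rho$ at all these times.*

To prove this, fix one Cartesian coordinate $X$ of one marble, with conjugate momentum $P$. For real $a,b$ put

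$$Z_\psi(a,b)=\langle\psi|e^{aX+bP}|\psi\rangle\in(0,\infty].$$

We first show that $Z$ behaves like a classical moment generating function. Part i) below adapts the analytic continuation method of Combes and Thomas [12]. Part ii) uses von Neumann's model of a position measurement, as in [13]. Part iii) is a convexity property of the kind studied in [14].

**Lemma 1.**

i) *Let $U$ be the Schrödinger evolution from time $s$ to time $t$. Put $b_u=b+a(t-u)/M$ and suppose $\hbar|b_u|<2\ell$ on $[s,t]$. Then*

$$Z_{U\psi}(a,b)\le\exp\Big(F\int_s^t|b_u|\,du\Big)\,Z_\psi(a,b_s).$$

ii) *Let $\psi'$ result from a hit on our marble, and let $z$ be the corresponding coordinate of its centre. For real $\gamma$,*

$$\mathbb E\big[e^{\gamma z}Z_{\psi'}(a,b)\big]\le\exp\Big(|\gamma|r+\frac{\gamma^2\sigma^2}{2}+\frac{\hbar^2b^2}{8\sigma^2}\Big)\,Z_\psi(a+\gamma,b).$$

*For any other hit, $\mathbb E\,Z_{\psi'}(a,b)=Z_\psi(a,b)$.*

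iii) *For $a\ne0$, the function $b\mapsto\ln Z_\psi(a,b)$ is convex.*

*Proof.* i) Let $U_0$ be the evolution with $V=0$, and write $U=U_0(t-s)\Omega$. Then $\Omega$ is the Dyson series generated by $U_0(u-s)^*VU_0(u-s)$. The operator $A=aX+b_sP$ equals $U_0(u-s)^*(aX+b_uP)U_0(u-s)$ for every $u$.

For imaginary $w$, it follows that $e^{wA}\Omega e^{-wA}$ is the Dyson series $\Omega_w$ obtained by replacing $V(X)$ with $V(X-i\hbar wb_u)$. By (F), $\Omega_w$ is holomorphic in a strip containing $|\mathrm{Re}\,w|\le1/2$. At $w=1/2$ the imaginary part of the shifted potential has modulus at most $F\hbar|b_u|/2$. Hence $\|\Omega_{1/2}\|^2\le\exp(F\int|b_u|du)$.

For vectors $\phi,\psi$ of bounded spectral support with respect to $A$, the identity

$$\langle e^{\bar wA}\phi|\Omega\psi\rangle=\langle\phi|\Omega_we^{wA}\psi\rangle$$

extends analytically to $w=1/2$. Such vectors form a core for $e^{A/2}$. Therefore $e^{A/2}\Omega\psi=\Omega_{1/2}e^{A/2}\psi$ for every $\psi$ in the domain of $e^{A/2}$. Taking norms gives the claim.

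ii) A hit is equivalent to the following procedure. Adjoin a meter in the state $g$, with position $\mathbf z$ and momentum $\boldsymbol\Pi$, apply

$$W=\exp\big[-i(\mathbf X_i+\boldsymbol\xi)\cdot\boldsymbol\Pi/\hbar\big], \tag{3}$$

and read $\mathbf z$. We have

$$W^*(aX+bP+\gamma z)W=[(a+\gamma)X+bP]+\gamma\xi+[\gamma z-b\Pi].$$

The three terms act on different variables. The second is bounded by $|\gamma|r$. The third is centred normal in the state $g$, with variance $\gamma^2\sigma^2+\hbar^2b^2/4\sigma^2$. This gives the inequality. For any other hit, $W$ commutes with $X$ and $P$.

iii) By reflection we may take $a>0$. We have $Z_\psi(a,b)=\langle\phi_b|e^{aX}|\phi_b\rangle$, where in momentum space $\hat\phi_b(k)=e^{-ibk^2/2\hbar a}\hat\psi(k)$.

By the Paley–Wiener theorem, this quantity is finite exactly when $\hat\phi_b$ extends holomorphically to $0<\mathrm{Im}\,k<\hbar a/2$ with bounded $L^2$ norms on horizontal lines. It is then the limit of the squared norms at the upper edge. On each line the squared norm is

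$$\int e^{2b\,\mathrm{Re}\,k\,\mathrm{Im}\,k/\hbar a}\,|\hat\psi(k)|^2\,d\,\mathrm{Re}\,k,$$

which is log-convex in $b$ by Hölder's inequality. So finiteness at two values of $b$ implies finiteness between them, and log-convexity passes to the limit. ∎

*Proof of Theorem 1.* Put $h=L/\lambda$ and $I_k=[kh,(k+1)h)$. Fix a marble and an integer $k\ge3$. Except with probability $3e^{-L}$, the marble is hit in $I_{k-3}$, is hit in $I_{k-1}$, and suffers at most $8L$ hits in $I_{k-3}\cup\dots\cup I_k$. For the last condition we have used the Chernoff bound $e^{-4L(2\ln2-1)}\le e^{-L}$. We condition on the times and targets of all hits, and assume these three properties.

Let $t_1\in I_{k-3}$ and $t_2\in I_{k-1}$ be the first hits on the marble in those intervals. Fix a coordinate, and let $c(t)$ be the affine function which equals the hit centres $z_1,z_2$ at $t_1,t_2$. For $u\in\{kh,(k+1)h\}$ we have

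$$c(u)=(1+\kappa)z_2-\kappa z_1,\qquad\kappa=\frac{u-t_2}{t_2-t_1}\in[0,2].$$

For $0<|\theta|\le M\ell/2\hbar h$, define

$$b_t=\begin{cases}\theta\kappa(t-t_1)/M,& t_1\le t\le t_2,\\ \theta(u-t)/M,& t_2\le t\le(k+1)h.\end{cases}$$

Then $|b_t|\le2h|\theta|/M\le\ell/\hbar$ and $\int|b_t|dt\le4h^2|\theta|/M$. For $t\in I_k$ consider

$$Y_t=e^{-\theta c(u)}Z_{\psi_t}(\theta,b_t).$$

We apply Lemma 1 backwards in time, taking $\gamma=-\theta(1+\kappa)$ at $t_2$, $\gamma=\theta\kappa$ at $t_1$, and $\gamma=0$ at the other hits. The first argument of $Z$ changes from $\theta$ to $-\theta\kappa$ and then to $0$. Since $b_{t_1}=0$, we end with $Z(0,0)=1$, so **the state before $t_1$ drops out of the estimate**. The product of all the factors supplied by the Lemma between $t_1$ and $(k+1)h$ is at most $e^C$, where

$$C=|\theta|\Big(5r+\frac{4Fh^2}{M}\Big)+\frac{\theta^2D^2}{2},\qquad D^2=13\sigma^2+\frac{8L\hbar^2h^2}{M^2\sigma^2}.$$

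Let $E_t\ge1$ be the product of the factors belonging to times later than $t$. Under our conditioning it is deterministic. By the Lemma, $E_tY_t$ does not increase between hits and does not increase in conditional mean at a hit. Its mean at time $kh$ is at most $e^C$. The maximal inequality for nonnegative supermartingales gives

$$\sup_{t\in I_k}Y_t\le e^{C+L}$$

except with probability $e^{-L}$.

Suppose that this holds for both values of $u$. Each $t\in I_k$ is a convex combination of these values, and both $c(u)$ and $\theta(u-t)/M$ are affine in $u$. Lemma 1 iii) then gives

$$\langle\psi_t|e^{\theta(X-c(t))}|\psi_t\rangle\le e^{C+L}\qquad\text{for all }t\in I_k .$$

Thus the weight of $\{\mathrm{sign}(\theta)(X-c(t))>(C+2L)/|\theta|\}$ is at most $e^{-L}$. Choosing $|\theta|=\min\{2\sqrt L/D,\ M\ell/2\hbar h\}$, we get

$$\frac{C+2L}{|\theta|}\le5r+\frac{4Fh^2}{M}+2D\sqrt L+\frac{4\hbar hL}{M\ell}\le\rho .$$

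There are three coordinates, two signs of $\theta$ and two values of $u$. So the probability of failure is at most $(3+12)e^{-L}$ for each marble and each interval. At most $\lambda T$ intervals are needed, and the total is at most $15n\lambda Te^{-L}=\delta$. Outside this event, the weight outside the product of the cubes centred at the points $c(t)$ is at most $6ne^{-L}\le\delta$. Finally we apply (1). ∎

## 4. Orders of magnitude and their optimality.

Take rigid marbles with $M=1$ g, $\lambda=10^7\ \mathrm s^{-1}$ and $\alpha=10^{10}\ \mathrm{cm}^{-2}$, and let $n=10^{53}$ as in GB. Let $F/M=10^5\ \mathrm{cm\,s^{-2}}$, $\ell=10^{-8}$ cm, $T=10^{18}$ s and $\delta=10^{-50}$. Then $L<300$, and (2) gives $\rho<1.4\times10^{-3}$ cm.

Thus, except with probability $10^{-50}$, **the margin is below $0.03$ mm at every instant from $10^{-4}$ s to beyond the age of the universe**, however entangled the marbles were initially. Whenever no marble's cube meets the boundary of a given box, one value of the number of marbles in the box has weight at least $1-10^{-50}$. This is the conclusion sought by GB, now with interactions, with wave packet spreading, and without a hypothesis on the state.

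Their figure $10^{-10^{15}}$ is a typical size of a tail after $10^{-2}$ s. It does not bound the probability that the reduction fails, since a marble escapes all hits for that long with the much larger probability $e^{-10^5}$. Rare histories of this kind show that the orders $\ln n$ and $\ln^2n$ in Theorem 1 cannot be lowered. From now on, "w.h.p." means with probability tending to one as $n\to\infty$.

**Proposition 2.** *Fix $M,\lambda,\sigma,F,\ell>0$ and $0<\varepsilon<1$.*

i) *Let $\lambda t\le(1-\varepsilon)\ln n$, and let $d_n$ be any sequence. There are initial states of free rigid marbles for which $\mathcal R(\psi_t)\ge d_n$ w.h.p.*

ii) *Let $\lambda t=4\ln n$. There are initial states and potentials satisfying* (F) *for which $\mathcal R(\psi_t)\ge F\ln^2n/(24M\lambda^2)$ w.h.p.*

*Proof.* We use product states and noninteracting rigid marbles. Call a marble *$d$-split* if it is in some region $B$ such that $B^{d/3}$ has weight at most $1-p/3$. Suppose that $j$ marbles are $d$-split and $(1-p/3)^j<1-p$. Assigning the region $\mathbb R^3$ to the other marbles, we see that $\mathcal R\ge d/3$.

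i) Start each marble in a superposition of two Gaussians at distance $d$, with weights $1-p/2$ and $p/2$. If $d\ge3d_n$ is large enough, every marble not yet hit at time $t$ is $d$-split. The number of such marbles is binomial with mean at least $n^\varepsilon$.

ii) Start each marble in a fixed Gaussian. Give it an internal variable $y_i=\pm1$, in a superposition with weights $1-p/2$ and $p/2$, and let $H'=0$. During the final time interval of length $\tau=\ln n/2\lambda$, switch on $V=-\frac F2\sum_iy_iX_i$, where $X_i$ is the first coordinate of marble $i$.

Consider a marble which is not hit in that interval. Its position distribution is a mixture, with the above weights, of two translates of the distribution it would have for $V=0$. Their separation is $d=F\tau^2/2M$. By (3) each hit adds an independent centred kick to the momentum, so the variance of the untranslated distribution has mean $O(t^3)=o(d^2)$. The marble is therefore $d$-split, with strict inequalities, with conditional probability tending to one.

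To make $V$ bounded, replace $X_i$ by $A\sin(X_i/A)$. For large $A$ condition (F) holds. As $A\to\infty$ the propagators converge strongly, since the Hamiltonians converge on the core $C_c^\infty$. So for a suitable $A=A_n$ the conditional probability is still at least $1/2$. The number of $d$-split marbles is then binomial with mean at least $\sqrt n/2$. ∎

## 5. The exact margin for free marbles.

We now set $V=0$ and $r=0$, which is the situation discussed in [1, 3–5]. The initial state remains arbitrary.

### 5.1 Preliminary considerations and statement of the result.

The relevant dimensionless numbers are

$$K=\sigma\sqrt{M\lambda/\hbar},\qquad\Lambda=\frac{\ln n}{K}.$$

For the marbles of Section 4, $K\simeq7\times10^{11}$. The time $K/\lambda$ and the length $\sigma/\sqrt K$ are the relaxation time and the stationary width estimated in [5].

For a finite measure $m$ on $[0,\Theta]$, define

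$$S(m)=\inf_w\int\Big(w^2+\frac{f_w^2}{4}\Big)dm,\qquad f_w(u)=u-\int(u-u')_+\,w(u')\,dm(u'). \tag{4}$$

The infimum is over real $w\in L^2(m)$ with $\int w\,dm=1$ and $\int uw\,dm=0$. If $m$ has a density $m'$, put

$$I(m)=\int_0^\Theta(m'\ln m'-m'+1)\,du,$$

and otherwise put $I(m)=\infty$. Finally, for $0<\Lambda<\Theta$, let

$$G_\Theta(\Lambda)=\sup_{I(m)\le\Lambda}\sqrt{2\,(\Lambda-I(m))\,S(m)},\qquad G(\Lambda)=\inf_{\Theta>\Lambda}G_\Theta(\Lambda).$$

The function $G$ contains no physical parameter. We will see that $\sqrt{2\Lambda}\le G(\Lambda)<\infty$.

**Theorem 3.** *Let $n\to\infty$. The parameters, the time $t$ and the initial state may depend on $n$, with $K$ bounded away from zero. Define $R_n$ as follows.*

(a) *If $\Lambda\to0$ and $\lambda t/K\to\infty$, let $R_n=\sigma\sqrt{2\Lambda}$.*

(b) *If $\Lambda\to\Lambda_0\in(0,\infty)$ and $\lambda t/K\to\infty$, let $R_n=\sigma\,G(\Lambda_0)$.*

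(c) *If $\Lambda\to\infty$ and $\lambda t\ge(1+\varepsilon)\ln n$ for a fixed $\varepsilon>0$, let $R_n=\dfrac{\sigma\Lambda^2}{16\sqrt{\ln\Lambda}}$.*

*In each case, for every $\eta>0$, the following hold w.h.p. in the state $\psi_t$:*

i) *every coordinate of every marble has standard deviation at most $\eta R_n$;*

ii) *the configurations with $(1-\eta)R_n\le\max_i|\mathbf X_i-\langle\mathbf X_i\rangle|\le(1+\eta)R_n$ have weight at least $1-\eta$;*

iii) *$|\mathcal R(\psi_t)-R_n|\le\eta R_n$.*

Fixed parameters fall under (c), and give

$$\mathcal R(\psi_t)\sim\frac{\hbar}{16M\lambda\sigma}\,\frac{\ln^2n}{\sqrt{\ln\ln n}}\qquad\text{in probability.} \tag{5}$$

By Proposition 2 i), the waiting time $\ln n/\lambda$ is then sharp, including its constant.

In the proof we use units with $\hbar=M=\lambda=1$, so that $\sigma=K$. We write $q=1/4\sigma^2$ and $R=R_n$. From here on $L$ stands for $\ln n$.

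### 5.2 Von Neumann meters and the state of the marbles.

Consider a classical free particle on a line, with unknown initial position and velocity. At each hit time $t_j$ one reads $z_j=x(t_j)+\omega_j$, and the velocity receives a kick $\pi_j$. The $\omega_j$ and $\pi_j$ are independent centred normal variables, with variances $\sigma^2$ and $q$.

A linear function of the readings is an *unbiased* estimator if its error does not depend on the initial data. After two or more hits, let $(\hat x,\hat v)$ be the unbiased estimator of $(x(t),v(t))$ with least error covariance. Call this covariance $\Sigma$, and put $s=\Sigma_{11}$. It depends only on the hit times and obeys the Kalman recursion.

The link between position measurements and Kalman filtering is well known [13, 15], and rare events of Kalman filters with missing data have been studied in [16]. We need the following form of the link.

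**Lemma 2.** *Condition on the hit times, with at least two hits on each marble. Compute $(\hat x,\hat v)$ for each coordinate from the actual hit centres, and translate $\psi_t$ in phase space by minus these values. The translated state of the centres of mass, averaged over the hit centres, is the product of $3n$ centred Gaussian states with the covariances $\Sigma$. This holds for every initial state.*

*Proof.* Represent every hit by a meter as in (3). In the Heisenberg picture, $X$, $P$ and the readings obey the equations of the classical model. Here $\omega_j$ is the initial position of the meter and $\pi_j$ is minus its momentum.

By unbiasedness, $X-\hat x$ and $P-\hat v$ are linear combinations of meter operators only. In the product of the states $g$, each real linear combination of them is centred normal, with the classical variance. These distributions determine the averaged state. ∎

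A Gaussian state with covariance $\Sigma$ is a thermal state of a suitable oscillator. Its number operator is given by

$$2\mathcal N+1=\frac{X^2}{\beta_0}+\beta_0\Big(P-\frac{\Sigma_{12}}{s}X\Big)^2,\qquad\beta_0=\frac{s}{\sqrt{\det\Sigma}}\le2s. \tag{6}$$

The operator $\mathcal N$ has a geometric distribution, whose mean $\nu$ satisfies $\nu(\nu+1)=\det\Sigma-1/4$. We now show that these states are nearly pure for all the marbles at once.

**Lemma 3.** *For each $\varepsilon>0$ there are $\gamma,C>0$ such that, if $t\ge(1+\varepsilon)L$, then w.h.p. every marble has at least $\gamma t$ hits and satisfies $\nu\le C(K/t)^4$.*

*Proof.* Just after the second hit, the errors are $-\omega_2$ and $\pi_2-(\omega_2-\omega_1)/(t_2-t_1)$. Hence $\det\Sigma-q\sigma^2=\sigma^4/(t_2-t_1)^2$. Free motion preserves $\det\Sigma$. A further hit acts as

$$s\mapsto\frac{s\sigma^2}{s+\sigma^2},\qquad\Sigma_{12}\mapsto\frac{\Sigma_{12}\sigma^2}{s+\sigma^2},\qquad\Sigma_{22}\mapsto\Sigma_{22}-\frac{\Sigma_{12}^2}{s+\sigma^2}+q,$$

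and so it multiplies $\det\Sigma-q\sigma^2$ by $\sigma^2/(s+\sigma^2)$.

The same formulae hold in the classical model with $q=0$. There every $s$ is smaller or equal, because removing the kicks cannot increase the error variance of an estimator. That model is ordinary linear regression, whose covariance determinant is known. Comparing the two products, we obtain

$$0\le\det\Sigma-\frac14\le\frac{\sigma^4}{\sum_{j<k}(t_j-t_k)^2}. \tag{7}$$

Divide $[0,t]$ into $J$ equal intervals, and call one *rich* if it contains at least $\gamma t$ hits. For $\gamma J<1$, an interval fails to be rich with probability at most $\exp[-t/J+\gamma t\ln(e/\gamma J)]$. Choose $J$ large and then $\gamma$ small. The probability of fewer than three rich intervals is then at most $J^2e^{-t/(1+\varepsilon/2)}=o(1/n)$.

Among three rich intervals two are not adjacent. So w.h.p. the denominator in (7) is at least $(\gamma t)^2(t/J)^2$ for every marble. ∎

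### 5.3 Reduction to a classical problem.

Since the initial state is arbitrary, the Markov property lets us restart the process at any earlier time. We may therefore build the estimators from the hits in any *window* ending at $t$.

As a device for computing weights, draw a configuration from $\mu_{\psi_t}$ and let $e=X-\hat x$ be its $3n$ errors. By Lemma 2, $e=\sqrt s\,\zeta$, where the $\zeta$ are independent standard normal variables, independent of the hit times. (On the negligible event that some marble has fewer than two hits, we draw the $\zeta$ separately.)

**Claim.** *There is $C_0$ such that, for each $\eta\in(0,1/4)$, a window can be chosen in which w.h.p.*

$$\max\nu\le\eta,\qquad\max s\le C_0R^2/L,\qquad\big|\max|e|-R\big|\le\eta R. \tag{8}$$

Let us deduce Theorem 3 from the Claim. A geometric variable with mean at most $\eta$ satisfies $\mathbb E\,(2\eta)^{-\mathcal N}\le2$. By Lemma 2 and the inequalities of Jensen and Markov, the actual translated state has

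$$\langle\mathcal N\rangle\le\frac{2L}{\ln(1/2\eta)}$$

except with conditional probability $2n^{-2}$. By (6), w.h.p. all $3n$ coordinates satisfy

$$\langle\psi_t|(X-\hat x)^2|\psi_t\rangle\le2s\,(2\langle\mathcal N\rangle+1)\le\frac{10\,C_0R^2}{\ln(1/2\eta)}.$$

This bounds both the variance of $X$ and $(\langle X\rangle-\hat x)^2$. Moreover, by Markov's inequality, w.h.p. the last condition of (8) holds on a set of configurations whose weight tends to one. Since $\eta$ is arbitrary, i) and ii) follow.

By i) and Chebyshev's inequality, for any $\eta>0$, w.h.p. each marble is in the cube of half-side $\eta R$ about its mean position. Every region $B_i$ which contains marble $i$ meets this cube, so ii) gives $\mathcal R\le(1+2\eta)R$. Taking the cubes themselves as the $B_i$, ii) gives $\mathcal R\ge(1-3\eta)R$. This proves iii).

It remains to prove the Claim.

### 5.4 The Gaussian regime and the crossover.

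In cases (a) and (b) we have $K\to\infty$. Use a window of length $\Theta K$, with $\Theta$ large and fixed. Lemma 3 with $\varepsilon=1$ gives $\max\nu\le C\Theta^{-4}$ w.h.p.

Write the hit times of a marble as $t-Ku_j$, and let $m=K^{-1}\sum_j\delta_{u_j}$. The estimator $K^{-1}\sum_jw(u_j)z_j$ is unbiased exactly when $w$ obeys the constraints in (4). In its error, $\omega_j$ has coefficient $-w(u_j)/K$ and $\pi_j$ has coefficient $Kf_w(u_j)$. Therefore

$$s=K\,S(m).$$

We need three facts.

*First, $S$ is weakly continuous at every nonzero absolutely continuous $m$.* Let $m_j\to m$. A nearly optimal $w$ for $m$ can be taken continuous. The Gram matrix of $1$ and $u$ in $L^2(m)$ is invertible, so affine corrections tending to zero make $w$ admissible for $m_j$. This gives $\limsup S(m_j)\le S(m)$.

Conversely, let $w_j$ be admissible for $m_j$, with bounded cost. Along a subsequence, $w_jm_j$ converges weakly. By Cauchy–Schwarz the limit has the form $wm$, with $\int w^2dm\le\liminf\int w_j^2dm_j$. The constraints pass to the limit and $f_{w_j}\to f_w$ uniformly. This gives $\liminf S(m_j)\ge S(m)$.

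*Second, the value $S_\Theta$ of $S$ at Lebesgue measure decreases to $1$ as $\Theta\to\infty$.* In this case $w=-f''$, with $f(0)=0$, $f'(0)=1$ and $f(\Theta)=f'(\Theta)=0$. Integration by parts gives

$$\int_0^\Theta\Big(f''^2+\frac{f^2}4\Big)du=1+\int_0^\Theta\Big(f''+f'+\frac f2\Big)^2du .$$

The last integral tends to zero for smooth truncations of $f=2e^{-u/2}\sin(u/2)$.

*Third, $m$ obeys the large deviation principle for the Poisson process* [17]. The function $I$ has weakly compact level sets and vanishes only at Lebesgue measure. The probability that $m$ lies in a set $\mathcal A$ is at most $\exp[-K(\inf_{\mathcal A}I-o(1))]$ if $\mathcal A$ is closed, and at least $\exp[-K(\inf_{\mathcal A}I+o(1))]$ if $\mathcal A$ is open.

**Case (a).** Here $n=e^{o(K)}$. So w.h.p. the measures of all the marbles lie in any prescribed neighbourhood of Lebesgue measure, and $s/K\to S_\Theta$ uniformly over the marbles. Also $\max|\zeta|\sim\sqrt{2L}$ in probability. Since $R^2=2KL$, (8) follows for large $\Theta$.

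**Case (b).** Put $\chi=\zeta^2/2K$, so that $|e|=\sigma\sqrt{2\chi S(m)}$. The pair $(m,\chi)$ obeys the large deviation principle with rate $I(m)+\chi$. The set $\{I(m)+\chi\le\Lambda_0\}$ is compact. It excludes $m=0$ when $\Theta>\Lambda_0$, so $S$ is continuous at all its points.

The complement of any open neighbourhood of this set has probability $o(1/n)$. Hence w.h.p.

$$\max|e|\le\sigma\,(G_\Theta(\Lambda_0)+o(1)),\qquad\max s\le K\Big(1+\max_{I\le\Lambda_0}S\Big).$$

For the lower bound, take a maximizing pair and decrease $\chi$ slightly. Every neighbourhood of the new pair has probability much larger than $1/n$. Since the marbles give independent pairs, $\max|e|/\sigma\to G_\Theta(\Lambda_0)$ in probability.

Restricting a measure to a shorter window lowers $I$ and raises $S$. Thus $G_\Theta(\Lambda_0)$ and $\max_{I\le\Lambda_0}S$ are nonincreasing in $\Theta$. Lebesgue measure gives $G_\Theta(\Lambda_0)\ge\sqrt{2\Lambda_0}$. So (8) follows for large $\Theta$, with $C_0$ independent of $\Theta$.

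### 5.5 Bursts followed by silences.

In case (c) the margin is set by marbles which suffer a burst of hits and then a long silence. The burst squeezes the packet, and the silence lets it spread.

Use a window of length $(1+\varepsilon)L$. Lemma 3 gives $\max\nu=O(\Lambda^{-4})$ w.h.p. Put $\mathcal L=\ln\Lambda$, so that

$$R^2=\frac{qL^4}{64\,\mathcal L}.$$

We begin with a bound on $s$. Among the last $N\ge2k$ hits before a given time, let $A$ be the latest $k$ and $B$ the earliest $k$. Suppose that the hits of $A$ are at most $\tau$ old, and that the mean times of $A$ and $B$ differ by at least $\Delta$. Then

$$\sqrt s\le\frac{\sigma}{\sqrt k}+\tau\sqrt{qN+\frac{2\sigma^2}{k\Delta^2}}. \tag{9}$$

To see this, use the unbiased estimator $\bar z_A+\bar\tau(\bar z_A-\bar z_B)/(\bar t_A-\bar t_B)$. Bars denote means over a group, and $\bar\tau\le\tau$ is the mean age of $A$. A unit kick adds to the path a function with slope in $[0,1]$. Its coefficient in the error is thus a difference of two numbers in $[0,\bar\tau]$, and it vanishes if the kick precedes the $N$ hits. Including the reading errors by Minkowski's inequality gives (9).

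**Upper bound.** Fix $\eta\in(0,1)$, and put $k=\lceil\eta L/2\mathcal L\rceil$ and $\Delta=\sqrt8K^2/k$. Then $k\to\infty$, $k=o(L)$ and $2\sigma^2/k\Delta^2=qk$.

Number the hits backwards from $t$, continuing the Poisson process into the past. Let $\tau$ be the age of hit $k$. Let $j\ge1$ be the least integer for which hits $k$ and $(j+1)k$ are at least $\Delta$ apart. Since $\Delta/k=O(\mathcal L^2/\Lambda^2)$, for each fixed $i\ge1$ we have

$$\mathbb P(j>i)\le\frac{\Delta^{ik}}{(ik)!}\le\Big(\frac{3\Delta}{k}\Big)^{ik}\le n^{-i\eta+o(1)}.$$

Consider the three independent variables

$$u=\tau/L,\qquad\beta=(j-1)\eta,\qquad\chi=\zeta^2/2L .$$

Each exceeds a fixed $x>0$ with probability at most $n^{-x+o(1)}$. For $u$ this is the Poisson lower tail bound with $k=o(L)$. Covering the possible values by a finite grid, we find $\mathbb P(u+\beta+\chi>1+\eta)=o(1/n)$.

So w.h.p. $u+\beta+\chi\le1+\eta$ for all $3n$ coordinates. The last $N=(j+2)k=o(L)$ hits of each marble then lie in the window, by Lemma 3. Inequality (9) gives $\sqrt s\le\sigma/\sqrt k+\tau\sqrt{(j+3)qk}$, and hence

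$$\sqrt{2Ls}\le8R\,u\sqrt{\beta+4\eta}+o(R).$$

This proves the second condition of (8). Moreover

$$u\sqrt{(\beta+4\eta)\chi}\le\frac{u(\beta+4\eta+\chi)}{2}\le\frac{(1+5\eta)^2}{8}.$$

Since $|e|=\sqrt{2Ls\chi}$, w.h.p. $\max|e|\le((1+5\eta)^2+o(1))R$.

**Lower bound.** Now put

$$\tau=\frac{(1-\eta)L}{2},\qquad k=\Big\lceil\frac{(1-\eta)L}{8\mathcal L}\Big\rceil,\qquad d=\frac{\eta K^2}{k}.$$

Then $k/K\to\infty$ and $d=o(L)$. For one marble, consider the following independent events.

1. There is no hit in $(t-\tau,t]$. This has probability $n^{-(1-\eta)/2}$.
2. There are exactly $k$ hits in $(t-\tau-d,t-\tau]$. This has probability at least $\exp(-d)\,(d/k)^k\ge n^{-(1-\eta)/4-o(1)}$.
3. The last $k$ hits before $t-\tau-d$ lie in the window, and their mean time precedes $t-\tau-d$ by at least $k/4$. This has probability tending to one.
4. The first coordinate has $\zeta^2\ge(1-\eta)L/2$. This has probability $n^{-(1-\eta)/4-o(1)}$.

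The product of these probabilities is at least $n^{-1+\eta-o(1)}$. So w.h.p. all four events occur for some marble.

For that marble, let $\Sigma^*$ be the covariance at time $t-\tau$ and $s_*=\Sigma^*_{11}$. Apply (9) at that time, with $N=2k$, $\Delta=k/4$ and $d$ in place of $\tau$. For large $n$,

$$\sqrt{s_*}\le\frac\sigma{\sqrt k}+d\sqrt{3qk}\le(1+\eta)\frac{\sigma}{\sqrt k}.$$

During the silence the covariance evolves freely. Using $\det\Sigma^*\ge1/4$, we get

$$s=\frac{(s_*+\tau\Sigma^*_{12})^2+\tau^2\det\Sigma^*}{s_*}\ge\frac{\tau^2}{4s_*}\ge\frac{qk\tau^2}{(1+\eta)^2}.$$

Together with event 4, this gives $|e|\ge(1-\eta)^2R/(1+\eta)$.

Since $\eta$ is arbitrary, the two bounds give the third condition of (8). This proves the Claim, and with it Theorem 3. ∎

## 6. Conclusions.

The GRW dynamics does make marbles countable. Whatever their initial entanglement, and under any interaction satisfying (F), a time of order $\ln n$ and a margin of order $\ln^2n$ suffice. For the parameters of Section 4 these are a tenth of a millisecond and a few hundredths of a millimetre.

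The dynamics does not, however, exclude states of Lewis's type. By Theorem 3 it produces them from every initial state of sufficiently many free marbles. Centre a cube of half-side $R_n/2$ at the mean position of each marble. Then each marble has weight close to one in its cube, while the weight of all being in their cubes is close to zero. This proves the persistence asserted by Clifton and Monton, without their assumed floor on the tails. These are statements about the wavefunction, and they hold whichever interpretation of it one adopts.

The stationary Gaussian of [5] gives the correct margin when $\ln n\ll K$, and it fails when $\ln n\gg K$. For a margin of 1 cm it would allow $\ln n\simeq7\times10^{21}$ marbles of one gram, whereas the asymptotic formula of case (c) gives $\ln n\simeq2\times10^{15}$.

We have obtained the exact margin only for free marbles. Hard walls, singular forces between marbles and the continuous (CSL) version of the theory lie outside our hypotheses.
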